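# A short proof that the Coulomb connection has dense holonomy on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the product bundle over a bounded Euclidean domain, Gryc proved that the curvature of the Coulomb connection generates the smooth gauge algebra, and hence that the restricted holonomy group is dense in the identity component of the gauge group. We give a short proof, valid on Riemannian manifolds, based on a three-term identity for the codifferential. We also extend the density theorem to arbitrary principal bundles and arbitrary smooth boundary data.

## 1. Introduction

### Setting

Let $M$ be a compact Riemannian manifold of dimension $n\ge2$, each component of which has nonempty smooth boundary. Let $K\subset U(m)$ be a compact semisimple Lie group, so that $[\mathfrak k,\mathfrak k]=\mathfrak k$. Fix $k>n/2+1$. "Smooth" means smooth up to the boundary, and $[E,F]$ denotes the linear span of brackets.

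Call a differential form *normal* if its pullback to $\partial M$ vanishes. This is the conductor, or Dirichlet, boundary condition. For the bundle $M\times K$, the connections, gauge group and gauge algebra are
$$
\begin{aligned}
\mathcal C&=\{A\in H^k(T^*M\otimes\mathfrak k): A\text{ is normal}\},\\
\mathcal G&=\{g\in H^{k+1}(M,K): g|_{\partial M}=1\},\\
\mathfrak g&=\{\xi\in H^{k+1}(M,\mathfrak k):\xi|_{\partial M}=0\}.
\end{aligned}
$$
The group acts by $A\cdot g=g^{-1}Ag+g^{-1}dg$. Its identity component is $\mathcal G^0$. Put $[\alpha\cdot\beta]=\sum_i[\alpha(e_i),\beta(e_i)]$, where $(e_i)$ is an orthonormal frame. Then
$$
d_A\xi=d\xi+[A,\xi],\qquad d_A^*\alpha=d^*\alpha-[A\cdot\alpha],\qquad \Delta_A=d_A^*d_A .
$$

We use the classical fact that $\Delta=d^*d:H^{s+2}\cap H^1_0\to H^s$ is an isomorphism for all $s\ge0$ [6, Chapter 5]. The operator $\Delta_A:\mathfrak g\to H^{k-1}$ is a compact perturbation of $\Delta$, because $\Delta_A-\Delta$ is bounded from $H^k$ to $H^{k-1}$. It is also injective: if $\Delta_A\xi=0$, integration by parts gives $d_A\xi=0$, so $|\xi|$ is locally constant and hence zero. Thus $\Delta_A$ has a bounded inverse $G_A$, which depends smoothly on $A$.

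The *Coulomb connection* on $\mathcal C\to\mathcal C/\mathcal G$ has connection form $G_Ad_A^*$. A tangent vector $\alpha$ is *horizontal* at $A$ if $d_A^*\alpha=0$. Differentiating the connection form gives the curvature on horizontal vectors:
$$
\mathcal R_A(\alpha,\beta)=-2G_A[\alpha\cdot\beta].
$$
Let $\mathcal L$ be the linear span of the values of $\mathcal R_0$ on smooth horizontal vectors.

**Theorem 1.**

(a) *The space of smooth elements of $\mathfrak g$ equals $\mathcal L+[\mathcal L,\mathcal L]$.*

(b) *The restricted holonomy group at $A=0$ is dense in $\mathcal G^0$ in the $H^{k+1}$ topology.*

### Earlier work

Narasimhan and Ramadas [5] proved density of the holonomy for $S^3\times SU(2)$. There the curvature at one connection already spans a dense subspace of the gauge algebra. Gryc showed that this never happens when there is a boundary. He nevertheless proved Theorem 1 for closures of smoothly bounded open sets in $\mathbb R^3$, which is the main theorem of his thesis [3], and then in $\mathbb R^n$ [4]. I know of no other proof.

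His proof introduces two kinds of boundary coordinates and computes the mean curvature in each. It determines $\mathcal L$ by integrations in interior and boundary cubes, patched with a special partition of unity. The commutators are then constructed using the strong maximum principle and Hopf's lemma. The step from (a) to (b) is quoted from [5].

### What is new

The main contribution is the proof of (a) in Section 2. We keep Gryc's plan: obtain horizontal vectors as codifferentials of 2-forms, and use commutators to remove a third-order boundary condition. Both steps become a few lines of algebra.

* One pointwise identity, (2) below, replaces the boundary coordinates, the integrations and the patching. Mean curvature does not enter.
* The commutators come from the factorization $\rho^3h=\rho\cdot\rho^2h$, where $\rho$ is a boundary defining function. No maximum principle is needed.

Identity (2) is a version of the IMS localization formula of Ismagilov, Morgan, Simon and Sigal (see [2, §3.1]), applied here to $d^*$. Section 3 proves the step from (a) to (b) by the standard closed-subgroup argument (compare [5, §7]). No result of [3], [4] or [5] is used.

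Section 4 is not needed for Theorem 1. It recovers Gryc's description of $\mathcal L$ and proves the following extension, which appears to be new.

**Theorem 2.** *Let $M$ be connected, let $P\to M$ be any principal $K$-bundle, and let $A_0$ be any smooth connection on $P$. Let $\mathcal C$ consist of the $H^k$ connections $A$ with $A-A_0$ normal, and let $\mathcal G$ consist of the $H^{k+1}$ gauge transformations equal to $1$ on $\partial M$. Then the restricted holonomy group of the Coulomb connection at every $A\in\mathcal C$ is dense in $\mathcal G^0$.*

## 2. Proof of Theorem 1(a)

Write $C=C^\infty(M,\mathbb R)$, and let $\nu$ be the inward unit normal. Choose $\rho\in C$ vanishing exactly on $\partial M$, with $\nabla\rho=\nu$ there. Then $\rho C$ is the space of smooth functions vanishing on $\partial M$. Put
$$
\begin{aligned}
N&=\{u\in C:\partial_\nu u=0\text{ on }\partial M\},\\
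Z&=\{\text{smooth real normal 1-forms }\alpha\text{ with }d^*\alpha=0\},\\
S&=\operatorname{span}_{\mathbb R}\{\langle\alpha,\beta\rangle:\alpha,\beta\in Z\}\subset C,
\end{aligned}
$$
where $\langle\ ,\ \rangle$ is the pointwise inner product.

**Lemma 1.** *There is an everywhere positive $w\in C$ such that $wN\subset S$.*

*Proof.* Let $W$ be the space of smooth 2-forms $\omega$ such that $\omega$ and $d^*\omega$ are both normal. Since $d^*d^*=0$, we have $d^*W\subset Z$. The gradient of any $u\in N$ is tangent to $\partial M$, so the Leibniz rule
$$
d^*(u\omega)=u\,d^*\omega-\iota_{\nabla u}\omega \tag{1}
$$
shows that $NW\subset W$.

Let $a\in N$ and $\omega,\eta\in W$. The functions $c=\cos a$ and $s=\sin a$ lie in $N$, and
$$
d^*(c\omega)=c\,d^*\omega+s\,\iota_{\nabla a}\omega,\qquad
d^*(s\omega)=s\,d^*\omega-c\,\iota_{\nabla a}\omega .
$$
The same holds for $\eta$. Therefore
$$
\langle\iota_{\nabla a}\omega,\iota_{\nabla a}\eta\rangle
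=\langle d^*(c\omega),d^*(c\eta)\rangle+\langle d^*(s\omega),d^*(s\eta)\rangle-\langle d^*\omega,d^*\eta\rangle . \tag{2}
$$
The right side belongs to $S$. Taking $\eta=u\omega$ with $u\in N$ gives
$$
|\iota_{\nabla a}\omega|^2\,N\subset S .
$$

It now suffices to find, for each $p\in M$, a pair $(a,\omega)\in N\times W$ with $\iota_{\nabla a}\omega\neq0$ at $p$. By compactness, a finite sum $w=\sum_i|\iota_{\nabla a_i}\omega_i|^2$ is then positive everywhere.

If $p$ is interior, take $a=x_1$ and $\omega=dx_1\wedge dx_2$ in any chart, both cut off outside a small neighbourhood of $p$.

If $p\in\partial M$, choose $b\in C$ whose restriction to $\partial M$ has nonzero differential at $p$. This is possible because $n\ge2$. Then $a=b-\rho\langle d\rho,db\rangle$ lies in $N$, and $da\ne0$ at $p$. Set
$$
\sigma=d\rho\wedge da,\qquad \omega=\sigma+\rho\,d\rho\wedge d^*\sigma .
$$
Along $\partial M$ we have $\omega=d\rho\wedge da$ and, by (1),
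$$
d^*\omega=d^*\sigma-\iota_\nu(d\rho\wedge d^*\sigma)=(d^*\sigma)(\nu)\,d\rho .
$$
So $\omega\in W$, and $\iota_{\nabla a}\omega=-|da|^2d\rho\ne0$ at $p$. ∎

Fix such a $w$, and put $V=\{v\in\rho C:\Delta v\in wN\}$.

**Lemma 2.** *There is $r\in V$ such that $\rho C=V+rV$.*

*Proof.* The space $V$ is the kernel of
$$
T:\rho C\to C^\infty(\partial M),\qquad Tf=\partial_\nu(w^{-1}\Delta f).
$$
Since $\Delta(\rho^3h)\equiv-6\rho h$ modulo $\rho^2C$, we have $T(\rho^3h)=-6(h/w)|_{\partial M}$. Thus $T$ maps $\rho^3C$ onto $C^\infty(\partial M)$ and vanishes on $\rho^4C$. Hence
$$
\rho C=V+\rho^3C,\qquad \rho^4C\subset V .
$$
Choose $r\in V$ with $r\equiv\rho$ modulo $\rho^3C$. Given $f\in\rho C$, write $f=v_0+\rho^3h$ with $v_0\in V$, and choose $v_1\in V$ with $v_1\equiv\rho^2h$ modulo $\rho^3C$. Then $f-v_0-rv_1\in\rho^4C\subset V$. ∎

*Proof of Theorem 1(a).* For $\alpha,\beta\in Z$ and $X,Y\in\mathfrak k$, the forms $\alpha X$ and $\beta Y$ are horizontal at $0$, and
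$$
\mathcal R_0(\alpha X,\beta Y)=-2\big(G_0\langle\alpha,\beta\rangle\big)[X,Y].
$$
Lemma 1 gives $V\subset G_0S$. Since $[\mathfrak k,\mathfrak k]=\mathfrak k$, it follows that $V\otimes\mathfrak k\subset\mathcal L$. The identity $rv[X,Y]=[rX,vY]$ then gives $rV\otimes\mathfrak k\subset[\mathcal L,\mathcal L]$. By Lemma 2,
$$
\mathfrak g\cap C^\infty=\rho C\otimes\mathfrak k\subset\mathcal L+[\mathcal L,\mathcal L].
$$
The reverse inclusion holds because $G_0$ preserves smoothness. ∎

## 3. Proof of Theorem 1(b)

Regard $\mathcal G$ as a closed subset of the Banach algebra of matrix-valued $H^{k+1}$ functions. Let $A(t)$ be a piecewise smooth path in $\mathcal C$. The velocity of $A(t)\cdot g(t)$ is
$$
g^{-1}\big(\dot A+d_A(\dot gg^{-1})\big)g .
$$
By gauge covariance of $d_A^*$, this velocity is horizontal when $g$ solves the linear equation
$$
\dot g=-\big(G_{A(t)}d^*_{A(t)}\dot A\big)\,g,\qquad g(0)=1. \tag{3}
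$$
The coefficient lies in $\mathfrak g$, so evaluation at each point of $M$ shows that the solution stays in $\mathcal G$. Call its final value the *transport* along the path. Transports multiply under concatenation and are inverted under reversal.

The transports along loops in $\mathcal C$ based at $A$ therefore form a subgroup $\Phi_A\subset\mathcal G^0$. Since $\mathcal C$ is affine, these loops are contractible, so $\Phi_A$ lies in the restricted holonomy group at $A$. Put
$$
\mathfrak h_A=\{\xi\in\mathfrak g:e^{t\xi}\in\overline{\Phi_A}\text{ for all }t\in\mathbb R\}.
$$

**Lemma 3.** *The set $\mathfrak h_A$ is a closed Lie subalgebra of $\mathfrak g$ containing every value of $\mathcal R_A$.*

*Proof.* It is clearly closed and stable under real scalars. In any unital Banach algebra,
$$
g_j=1+\zeta/j+o(1/j)\quad\Longrightarrow\quad (g_j)^j=\exp(j\log g_j)\to e^\zeta . \tag{4}
$$
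For $\xi,\eta\in\mathfrak h_A$, apply (4) to
$$
e^{\xi/j}e^{\eta/j}\qquad\text{and}\qquad e^{\xi/\sqrt j}e^{\eta/\sqrt j}e^{-\xi/\sqrt j}e^{-\eta/\sqrt j}.
$$
This puts $e^{\xi+\eta}$ and $e^{[\xi,\eta]}$ in $\overline{\Phi_A}$. Rescaling $\xi$ and $\eta$ shows that $\mathfrak h_A$ is a Lie algebra.

Now let $\alpha,\beta$ be horizontal at $A$, and consider the loop
$$
A(t)=A+\varepsilon\gamma(t),\qquad \gamma(t)=(\cos t-1)\alpha+(\sin t)\beta,\qquad 0\le t\le2\pi .
$$
Along it,
$$
d^*_{A(t)}\dot A=-\varepsilon^2[\gamma\cdot\dot\gamma]=-\varepsilon^2(1-\cos t)[\alpha\cdot\beta].
$$
By (3) and the continuity of $A\mapsto G_A$, its transport is
$$
1+2\pi\varepsilon^2G_A[\alpha\cdot\beta]+o(\varepsilon^2).
$$
Taking $2\pi\varepsilon^2=1/j$ in (4) gives $\exp(G_A[\alpha\cdot\beta])\in\overline{\Phi_A}$. Rescaling $\alpha$ gives $G_A[\alpha\cdot\beta]\in\mathfrak h_A$. ∎

*Proof of Theorem 1(b).* By part (a) and Lemma 3, $\mathfrak h_0$ contains all smooth elements of $\mathfrak g$. These are dense, being the image of the smooth functions under the isomorphism $G_0:H^{k-1}\to\mathfrak g$. Hence $\mathfrak h_0=\mathfrak g$.

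If $g\in\mathcal G$ is close to $1$, then $\log g$ is $\mathfrak k$-valued and vanishes on $\partial M$. So $\exp\mathfrak g$ contains a neighbourhood of $1$ and generates $\mathcal G^0$. Thus $\overline{\Phi_0}=\mathcal G^0$. ∎

This completes the proof of Theorem 1.

## 4. Complements

### 4.1. The mean curvature condition

Lemma 1 also gives Gryc's exact description of $\mathcal L$. Let $\tau=\sum_i\langle\nabla_{e_i}\nu,e_i\rangle$, summed over an orthonormal frame of $\partial M$. Let $X,Y$ be the vector fields dual to two elements of $Z$. Along $\partial M$ we can write $X=x\nu$ and $Y=y\nu$, and
$$
0=\operatorname{div}X=\langle\nabla_\nu X,\nu\rangle+\tau x .
$$
The same holds for $Y$, so $\partial_\nu\langle X,Y\rangle=-2\tau\langle X,Y\rangle$.

Every $f\in S$ therefore satisfies $\partial_\nu f=-2\tau f$. In particular $w$ does, so the smooth functions satisfying this condition are exactly those in $wN$. Hence $S=wN$, and
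$$
\mathcal L=V\otimes\mathfrak k=\{\xi\in\mathfrak g\cap C^\infty:(\partial_\nu+2\tau)\Delta\xi=0\text{ on }\partial M\}.
$$

### 4.2. Proof of Theorem 2

We need one further classical result, unique continuation [1]: for a smooth metric connection $A$ on a vector bundle over a connected Riemannian manifold, a smooth solution of $\Delta_A\phi=0$ that vanishes on a nonempty open set vanishes identically.

The construction of $G_A$, equation (3) and Lemma 3 apply to $P$ without change, with the Dirichlet operator $\Delta_{A_0}$ in place of $\Delta$. If $g$ is the transport along the segment from $A$ to $B$, then $\Phi_B=g\Phi_Ag^{-1}$, and so
$$
\mathfrak h_B=g\,\mathfrak h_A\,g^{-1}. \tag{5}
$$
Let $\Gamma$ be the space of smooth sections of $\operatorname{ad}P$, let $\Gamma_c(U)$ consist of those compactly supported in $U$, and let $M^\circ$ be the interior of $M$. By (5) and the last argument of Section 3, it suffices to show that $\rho\Gamma\subset\mathfrak h_A$ for one smooth $A\in\mathcal C$.

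**Step 1: $\Gamma_c(M^\circ)\subset\mathfrak h_B$ for every $B\in\mathcal C$.** Each interior point lies in a coordinate ball $U\subset M^\circ$ over which some smooth $A\in\mathcal C$ is the product connection in a local trivialization. To obtain $A$, cut off the local connection form of $A_0$ near the point.

Given $f\in C_c^\infty(U)$, choose $a$ and $\omega$ compactly supported in $U$ and equal to $x_1$ and $dx_1\wedge dx_2$ near $\operatorname{supp}f$. Apply (2) with $\eta=f|\iota_{\nabla a}\omega|^{-2}\omega$, extended by zero. This writes $f$ as a linear combination of inner products of coclosed 1-forms compactly supported in $U$. Tensoring with $\mathfrak k$ as in Section 2 and using Lemma 3 gives
$$
G_A\Gamma_c(U)\subset\mathfrak h_A. \tag{6}
$$
Since $\xi=G_A\Delta_A\xi$ for $\xi\in\Gamma_c(U)$, we get $\Gamma_c(U)\subset\mathfrak h_A$.

The $H^{k+1}$ closure of $\Gamma_c(U)$ is invariant under conjugation by $\mathcal G$, because conjugation is continuous and preserves supports. By (5), this closure lies in every $\mathfrak h_B$. A partition of unity finishes the step.

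From now on, fix one such pair $(A,U)$ and an integer $\ell\ge k-1$.

**Step 2: $G_A(\rho^\ell\Gamma)\subset\mathfrak h_A$.** We use the Lax–Malgrange duality argument for Runge approximation. Put
$$
D=\Gamma_c(U)+\Delta_A\Gamma_c(M^\circ).
$$
By (6) and Step 1, $G_AD\subset\mathfrak h_A$.

A bounded functional on $H^{k-1}$ that annihilates $D$ defines a distribution $\phi$ on $M^\circ$ with $\Delta_A\phi=0$ and $\phi|_U=0$. Elliptic regularity and unique continuation give $\phi=0$. By Hahn–Banach, the $H^{k-1}$ closure of $D$ contains $\Gamma_c(M^\circ)$. It therefore contains $H_0^\ell\supset\rho^\ell\Gamma$. The claim follows because $G_A$ is bounded and $\mathfrak h_A$ is closed.

**Step 3: $\rho\Gamma\subset\mathfrak h_A$.** For $j\ge0$ and $\zeta\in\Gamma$,
$$
\Delta_A(\rho^{j+2}\zeta)\equiv-(j+2)(j+1)\rho^j\zeta\pmod{\rho^{j+1}\Gamma}.
$$
Starting from any element of $\rho\Gamma$, we can therefore add terms from $\rho^2\Gamma,\dots,\rho^{\ell+1}\Gamma$ in turn until its Laplacian lies in $\rho^\ell\Gamma$. Step 2 then gives
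$$
\rho\Gamma\subset\mathfrak h_A+\rho^2\Gamma,\qquad \rho^{\ell+2}\Gamma\subset\mathfrak h_A .
$$
Semisimplicity and a partition of unity give $[\Gamma,\Gamma]=\Gamma$. So $\rho^j\Gamma$ is spanned by iterated brackets of $j$ elements of $\rho\Gamma$. Replace each entry of such a bracket by an element of $\mathfrak h_A$ congruent to it modulo $\rho^2\Gamma$. This changes the bracket only by an element of $\rho^{j+1}\Gamma$, so
$$
\rho^j\Gamma\subset\mathfrak h_A+\rho^{j+1}\Gamma\qquad(j\ge1).
$$
Applying this for $j=1,\dots,\ell+1$ gives $\rho\Gamma\subset\mathfrak h_A$. ∎
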